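\documentclass{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EG}{\mathsf{\Gamma}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\id}{id}

\title{The $R^*$-operation in Minkowski space and its Hopf algebra structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the $R^*$-operation to Feynman graphs with arbitrary real Minkowskian momenta and masses. At every loop order and for every degree of divergence, all poles in the dimensional regulator are removed by minimal UV counterterms of subgraphs and minimal IR counterterms of contracted graphs. An IR counterterm depends only on the contracted graph. It is a distribution, and we prove that it is supported on solutions of the Landau equations. Soft, collinear and threshold divergences are treated together, with one fixed analytic prescription for the endpoint divergences of the resulting convolutions. We also construct a Hopf algebra of decorated graphs which includes power divergences, show that UV and IR subtractions commute, and extend the antipodal relation of Beekveldt, Borinsky and Herzog to collinear counterterms.
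\end{abstract}

\section{Introduction}

The \emph{ultraviolet} (UV) divergences of Feynman integrals can be removed one graph at a time. Bogoliubov's $R$-operation \cite{BPH} assigns a counterterm to each subgraph, and this counterterm does not depend on the graph in which the subgraph occurs. Connes and Kreimer \cite{CK} recognised the underlying recursion as a convolution on a Hopf algebra.

For Euclidean momenta the \emph{infrared} (IR) divergences can be removed in the same way, by the $R^*$-operation of Chetyrkin, Tkachov and Smirnov \cite{CTS}. Power divergences, exceptional momenta and numerators are treated in \cite{Che,HR}. Beekveldt, Borinsky and Herzog \cite{BBH} wrote this operation as a convolution $R^*=Z\star\phi\star\tZ$ on Brown's Hopf algebra of motic graphs \cite{Brown}. They deduced that UV and IR subtractions commute and that the two counterterms are related by the antipode. Their formulation applies to logarithmic divergences at non-exceptional Euclidean momenta. They asked whether it extends to higher degrees of divergence, and whether it extends to Minkowski space. A related Hopf algebra, with a Hopf monoid for higher powers, has since been found for Euclidean asymptotic expansions \cite{CH}.

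\paragraph{What changes in Minkowski space?}
A Euclidean IR divergence sits at a single value of the soft momenta. A collinear divergence extends over a range of momentum fractions, and the rest of the graph is typically singular at the ends of this range. In addition the second Symanzik polynomial has no definite sign, so that there are singularities which its Newton polytope does not detect \cite{GHJM}.

Several subtraction methods address parts of this problem. Forest formulas for soft and collinear singularities go back to \cite{early} and have been developed for wide-angle amplitudes at leading power \cite{ES,Ma}. Their counterterms are approximations of the integrand. Tropical subtraction \cite{trop} now covers all Euler integrals with positive coefficients and at most logarithmic divergences \cite{Sal}, with counterterms attached to the cones of the individual integral. Subtractions in Schwinger parameters at physical kinematics have been carried out in one- and two-loop cases \cite{Xu}. The idea that non-Euclidean counterterms should be distributions localised on singular manifolds is due to Tkachov \cite{Tka}. To our knowledge there has been no all-order construction of minimal, universal IR counterterms for arbitrary kinematics.

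We give such a construction here. For every graph $\Gamma$, with any real momenta and masses, any propagator powers and any numerator, we define
\begin{equation}\label{eq:intro}
R^*(\Gamma)=\sum_{\gamma\subseteq H\subseteq\Gamma} Z(\gamma)*\phi(H/\gamma)*\tZ(\Gamma/H)
\end{equation}
and prove that it is finite. Here $Z$ is the usual UV counterterm of minimal subtraction (MS). The IR counterterm $\tZ(\Gamma/H)$ is a pure pole which does not depend on the `hard' subgraph $H$. It acts on $H$ through finitely many derivatives, taken at momenta that solve the Landau equations \cite{Landau} of $\Gamma/H$.

The proof needs no classification of IR regions. It is an induction on supports in the manner of Epstein and Glaser \cite{EG}, carried out in the space of Schwinger parameters. One ingredient has no Euclidean counterpart. The integral over momentum fractions can diverge for every value of the dimension, and we define it with Speer's evaluator \cite{Speer}. This prescription has no effect on a term which dimensional regularisation already defines.

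\paragraph{Outline of this paper}
Section~\ref{sec:background} collects what we need about the Schwinger representation and its analytic continuation. In Section~\ref{sec:main} we prove the two main results, the finiteness of \eqref{eq:intro} and the localisation of $\tZ$ on the Landau equations. Section~\ref{sec:hopf} contains the Hopf algebra and the commutativity of the subtractions. Examples are worked out in Section~\ref{sec:examples}, and the antipodal relation is the subject of Section~\ref{sec:antipode}. Section~\ref{sec:outlook} discusses the limits of the construction.

\section{Background}\label{sec:background}

A Feynman graph $\Gamma$ has $L_\Gamma$ loops and a set of oriented edges. Each edge carries a mass $m_e\ge0$ and a real vector $q_e$ in $d$-dimensional Minkowski space with signature $(+,-,\dots,-)$. The $q_e$ are one routing of the external momenta, and no condition is imposed on them. Subgraphs are identified with sets of edges. The contracted graph $\Gamma/\gamma$ keeps $m_e$ and $q_e$ on its edges, and $\Gamma_0$ denotes $\Gamma$ with all masses and momenta set to zero. We work in $D=d-2\eps$ dimensions with the renormalisation scale equal to one. The pole part at $\eps=0$ is denoted by $K$, and Euler's gamma function by $\EG$.

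\subsection{The Schwinger representation}

Let the columns of $B$ be an integral basis of the cycles of $\Gamma$, and let $A=\operatorname{diag}(\alpha_e)$ with $\alpha_e>0$. We put $t_e=1/\alpha_e$ and
\begin{gather*}
U=\det(B^TAB),\qquad C=B(B^TAB)^{-1}B^T,\qquad P=CA,\\
k=(1-P)q,\qquad \Phi=\sum_e\alpha_e(k_e^2-m_e^2).
\end{gather*}
Here $U$ is the first Symanzik polynomial and $k$ is the routing which solves the loop equations $B^TAk=0$. The \emph{transfer current matrix} $P$ is homogeneous of degree zero. By Kirchhoff's formula it is a convex combination of matrices with entries $0,\pm1$, one for each spanning forest. Hence $P$ and $k$ are bounded. Differentiation gives
\begin{equation}\label{eq:derivatives}
\alpha_e\frac{\partial P_{fg}}{\partial\alpha_e}=P_{fe}(\delta_{eg}-P_{eg}),\qquad
\frac{\partial\Phi}{\partial\alpha_e}=k_e^2-m_e^2 .
\end{equation}

Consider the integral with loop measure $e^{\gamma_E\eps}d^Dl/(i\pi^{D/2})$, denominators $(m_e^2-k_e^2-i0)^{a_e}$ and a polynomial numerator $N$. Its Schwinger representation \cite{Smirnov} is $\int u_\Gamma\,w\,\frac{d\alpha}{\alpha}$, where $\frac{d\alpha}{\alpha}=\prod_e\frac{d\alpha_e}{\alpha_e}$ and
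\begin{equation}\label{eq:rules}
u_\Gamma=e^{(\gamma_E\eps-i\pi D/4)L_\Gamma}\,U^{-D/2}e^{i\Phi},\qquad
w=\prod_e\frac{(i\alpha_e)^{a_e}}{(a_e-1)!}\;\Big(e^{\frac i4\partial^TC\partial}N\Big)(k).
\end{equation}
The symbol $\partial^TC\partial$ stands for $\sum_{e,f}C_{ef}\,\partial_{k_e}\!\cdot\partial_{k_f}$, with $g^\mu{}_\mu=D$. The \emph{decoration} $w$ is a polynomial in the $\alpha_e^{\pm1}$, the entries of $P$ and $\eps$. We call $w$ \emph{scalar} if $N=1$.

\subsection{Subgraphs and contracted graphs}

The factorisation of $U$ along a subgraph is well known. We need it in an exact form which includes $P$ and $\Phi$.

\begin{lemma}\label{lem:glue}
Let $H\subseteq\Gamma$ and $G=\Gamma/H$. Then $U_\Gamma=U_HU_GJ_H$, where $J_H\ge1$ is a polynomial in $\alpha_H$, $P_H$, $t_G$ and $P_G$. The functions $P_\Gamma$ and $\Phi_\Gamma-\Phi_G$ are polynomials in these variables and in $1/J_H$. At $\alpha_H=0$ we have $J_H=1$ and $\Phi_\Gamma=\Phi_G$.
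\end{lemma}

\begin{proof}
Choose a linear map $\sigma$ which completes every cycle $l$ of $G$ to a cycle $(\sigma l,l)$ of $\Gamma$. Put
\[
\rho=A_H(1-P_H),\qquad \Sigma=\sigma^T\rho\,\sigma,\qquad \iota=\begin{pmatrix}(1-P_H)\sigma\\ 1\end{pmatrix}.
\]
The matrices $\rho$, $\Sigma$ and $C_G$ are positive semidefinite. The cycle space of $\Gamma$ is the $A$-orthogonal sum of the cycle space of $H$ and the image under $\iota$ of the cycle space of $G$. Moreover $\iota^TA\iota=A_G+\Sigma$. If the edges of $G$ carry momenta $k'$, then $\kappa(k')=q_H+\sigma(k'-q_G)$ is a routing through $H$. With $\kappa=\kappa(k_G)$, completing the square on the two summands gives
\begin{align*}
J_H&=\det(1+C_G\Sigma)\ge1,\\
P_\Gamma&=P_H+\iota\,(1+C_G\Sigma)^{-1}\big(C_G\sigma^T\rho\,,\;P_G\big),\\
\Phi_\Gamma-\Phi_G&=\kappa^T\rho\kappa-\sum_{e\in H}\alpha_em_e^2-\kappa^T\rho\,\sigma(1+C_G\Sigma)^{-1}C_G\,\sigma^T\rho\kappa .
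\end{align*}
The claims follow because $C_G=P_G\operatorname{diag}(t_e)$.
\end{proof}

Let $h(k')$ be the function $u_H$ computed with the routing $\kappa(k')$. It is the integrand of $H$ as a function of the momenta that enter it. Since $h$ is a Gaussian, the formulas above are equivalent to the identity of power series in $C_G$,
\begin{equation}\label{eq:gauss}
u_\Gamma/u_G=\Big(e^{\frac i4\partial^TC_G\partial}h\Big)(k_G).
\end{equation}

\subsection{Test functions and functionals}

We compactify the integration domain to the \emph{cube} $0\le\alpha_e\le\infty$, with coordinates $y_e=\alpha_e/(1+\alpha_e)$. Its two \emph{corners} are the points $0$ and $\infty$ at which all $\alpha_e$ vanish or all are infinite. The \emph{state} of $\Gamma$ is the bounded rational map $z_\Gamma(\alpha)=(y,P)$, and $X_\Gamma$ is the closure of its image.

A \emph{test function} is a function of positive $\alpha$ of the form
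\[
\varphi(\alpha)=\psi\big(z_\Gamma(\alpha)\big)\prod_e\Big(\frac{(1+\alpha_e)^2}{\alpha_e}\Big)^{n},
\]
where $\psi$ is smooth with compact support and $n\ge0$ is an integer. Every decoration is a test function. A \emph{functional} is a linear form on test functions which, for each $n$, is a distribution in $\psi$. It is then supported on $X_\Gamma$ and has finite order. The integer $n$ is arbitrary, but fixed within each argument. Tensor products of functionals are those of distributions. A functional supported at a corner can be applied to any function that agrees with a test function near that corner. Test functions may depend holomorphically on $\eps$, but the pole part of a functional is always taken on $\eps$-independent ones.

For $\gamma\subseteq H\subseteq\Gamma$ we define the \emph{kernel}
\begin{equation}\label{eq:kernel}
W^\Gamma_{\gamma,H}=\frac{u_\Gamma}{u_{\gamma_0}\,u_{\Gamma/H}} .
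\end{equation}
A function of $\alpha_M$ is called \emph{moderate} if it is bounded by a power of $\prod_{e\in M}(\alpha_e+t_e)$. Applying Lemma~\ref{lem:glue} to $\gamma\subseteq H$ and to $H\subseteq\Gamma$ gives the following fact.

\begin{itemize}
\item[(W)] On a region where $\alpha_\gamma$ and $t_{\Gamma/H}$ are bounded, $W^\Gamma_{\gamma,H}\varphi$ is a test function in the states of $\gamma$ and $\Gamma/H$ jointly. It is entire in $\eps$ and smooth in $\alpha_{H\setminus\gamma}$. Its $C^r$-norms are moderate in $\alpha_{H\setminus\gamma}$, locally uniformly in $\eps$.
\end{itemize}
To extend the formulas of Lemma~\ref{lem:glue} away from the actual states, one replaces each $J$ by a smooth function of $J$ which is at least $1/2$ and equals $J$ for $J\ge1$.

\subsection{Regularised integrals}

A region is \emph{one-sided} if for every edge either $\alpha_e$ or $t_e$ is bounded on it. Let $h$ be a moderate function of $\alpha_M$. We split it into one-sided pieces by a smooth partition of unity on the cube. For each piece the integral
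\[
\int h\prod_{e\in M}\frac{(i\alpha_e)^{\delta_e}}{\EG(1+\delta_e)}\,\frac{d\alpha_e}{\alpha_e}
\]
converges when the $\operatorname{Re}\delta_e$ are large and have the appropriate signs. If all pieces continue meromorphically in $\delta$, we call their sum $I(h;\delta)$. It does not depend on the partition, because a piece with compact support in $\alpha_e$ needs no continuation in $\delta_e$. This is the usual way to define integrals that have both UV and IR divergences \cite{Smirnov}. The next lemma is Atiyah's argument \cite{Atiyah} with an oscillating factor added.

\begin{lemma}\label{lem:cont}
Let $f_j$ be finitely many non-zero polynomials with non-negative coefficients, and let $\ell_j(s)$ be affine functions of complex parameters $s$. Let $g$ be a real rational function and $z$ a bounded rational map whose components include the $y_e$. Assume that both are regular for positive $\alpha$. For $\psi$ supported in a fixed one-sided region,
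\begin{equation}\label{eq:master}
\int\psi\big(z(\alpha)\big)\,e^{ig}\prod_jf_j^{\ell_j(s)}\prod_e\alpha_e^{\delta_e}\;\frac{d\alpha}{\alpha}
\end{equation}
continues meromorphically to all $(s,\delta)$. On each bounded set there are a product $Q$ of affine functions and an integer $r$, both independent of $\psi$, such that $Q$ times \eqref{eq:master} is holomorphic and bounded by a constant times $\|\psi\|_{C^r}$.
\end{lemma}

\begin{proof}
By Hironaka's theorem \cite{Hironaka} there is a smooth projective real variety, with a birational morphism to a product of projective lines with coordinates $\alpha_e$, that has the following properties. The function $g$ and the components of $z$ are morphisms to $\mathbb P^1$. The $\alpha_e$, the $f_j$, the form $d\alpha$ and $g$ (if non-zero) are locally Laurent monomials times non-vanishing analytic functions.

The integration domain is then locally a union of coordinate orthants. Since $z$ is bounded, it is analytic near the closure of the domain. Where $g$ is finite, $e^{ig}$ is analytic. Elsewhere we rescale one coordinate so that $g=\pm v^{-m}$ with a non-zero multi-index $m\ge0$. A partition of unity reduces \eqref{eq:master} to finitely many integrals
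\[
\int_{v>0}\psi_1(v;s,\delta)\;e^{\pm iv^{-m}}\prod_jv_j^{\lambda_j(s,\delta)}\,\frac{dv}{v},\qquad m\ge0 .
\]
Here the $\lambda_j$ are affine, and $\psi_1$ is smooth with compact support, entire in the parameters and linear in $\psi$.

If all $\alpha_e$ have order zero along $v_j=0$, then $m_j=0$ and $\lambda_j$ is a positive constant. Otherwise one-sidedness implies that $\operatorname{Re}\lambda_j$ becomes arbitrarily large in the domain of convergence. We can therefore integrate by parts there without boundary terms. If $m_1>0$, the identity
\[
e^{\pm iv^{-m}}=\pm\frac{i}{m_1}\,v^m\,v_1\partial_{v_1}e^{\pm iv^{-m}}
\]
raises every $\lambda_j$ by $m_j$ and produces no pole. If $m_j=0$, the exponential does not depend on $v_j$, and an integration by parts raises $\lambda_j$ by one at the cost of a factor $1/\lambda_j$. Finitely many such steps make the integral converge on any given bounded set.
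\end{proof}

A Laurent coefficient in one parameter, taken at generic values of the others, is again a holomorphic function divided by a product of affine functions. It obeys a bound of the same kind. Laurent coefficients can therefore be iterated.

To remove the $\delta_e$ we choose an ordering of $M$ and take the constant terms at $\delta_e=0$ one after the other, with $\eps$ generic. The average over all orderings is Speer's \emph{evaluator} $\ev_M$ \cite{Speer}. We define
\[
\Reg_Mh=\ev_MI(h;\delta),\qquad \phi(\Gamma)[\varphi]=\Reg_\Gamma(u_\Gamma\varphi).
\]
If $I$ is regular at $\delta=0$ for generic $\eps$, the evaluator just sets $\delta=0$. Thus $\phi(\Gamma)[w]$ is the dimensionally regularised integral whenever the latter exists in this sense. We will use two further properties.

\begin{itemize}
\item[(E)] Suppose that the denominator is $Q_1(\eps,\delta_{M_1})\,Q_2(\eps,\delta_{M_2})$ for disjoint $M_1,M_2\subseteq M$. Then $\ev_M$ sets the other $\delta_e$ to zero and acts as $\ev_{M_1}\ev_{M_2}$. Indeed, constant terms in the two sets of variables commute, and a uniform random ordering of $M$ induces independent uniform orderings of $M_1$ and $M_2$.
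\item[(S)] If $h$ is homogeneous in a non-empty set of its variables, then $\Reg_Mh=0$. Indeed, rescaling these variables by $\lambda$ only changes the partition of unity, but multiplies $I$ by $\lambda^{c+\sum\delta_e}$ for a constant $c$.
\end{itemize}

Finally, we call a functional of $\Gamma$ \emph{tame} if, for each $n$, it is a finite linear combination of iterated Laurent coefficients, in all parameters, of integrals \eqref{eq:master}. In these integrals $z=z_\Gamma$ and $g=\Phi_\Gamma$, and $\psi$ is multiplied by a one-sided smooth cutoff on the cube.

\section{\texorpdfstring{The $R^*$-operation in Minkowski space}{The R*-operation in Minkowski space}}\label{sec:main}

\subsection{Insertion of counterterms}

A \emph{UV counterterm} $Z(\gamma)$ is a functional of $\gamma_0$ supported at the corner $0$. An \emph{IR counterterm} $\tZ(G)$ is a functional of $G$ supported at the corner $\infty$. We require both to be \emph{minimal}: for each $n$ they are polynomials in $1/\eps$ without constant term and with tame coefficients. For the empty graph both are equal to $1$.

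The term $Z(\gamma)*\phi(H/\gamma)*\tZ(\Gamma/H)$ of \eqref{eq:intro} is now defined as the functional
\begin{equation}\label{eq:term}
T^\Gamma_{\gamma,H}[\varphi]=\Reg_{H\setminus\gamma}\;\big(Z(\gamma)\otimes\tZ(\Gamma/H)\big)\big[W^\Gamma_{\gamma,H}\,\varphi\big].
\end{equation}
By (W), the argument of $\Reg$ is a well-defined moderate function. The term $T^\Gamma_{\emptyset,\Gamma}$ is the bare integral. The two overall counterterms are
\[
T^\Gamma_{\Gamma,\Gamma}[\varphi]=Z(\Gamma)[e^{i\Phi}\varphi],\qquad T^\Gamma_{\emptyset,\emptyset}[\varphi]=\tZ(\Gamma)[\varphi].
\]

\begin{lemma}\label{lem:product}
The regularised integral in \eqref{eq:term} exists. Before $\ev$ is applied, it is a functional depending meromorphically on $(\eps,\delta)$, with denominators and bounds as in Lemma~\ref{lem:cont}. The Laurent coefficients of $T^\Gamma_{\gamma,H}$ at $\eps=0$ are tame.
\end{lemma}

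\begin{proof}
Put $M=H\setminus\gamma$ and $G=\Gamma/H$. By linearity we may replace the two counterterms by $\Lambda_1F_1(s_1)$ and $\Lambda_2F_2(s_2)$. Here $F_j$ is a family of the form \eqref{eq:master}, $s_j$ denotes all its parameters, and $\Lambda_j$ takes an iterated Laurent coefficient. We may assume that the cutoffs in $F_1$ and $F_2$ bound $\alpha_\gamma$ and $t_G$.

Fix a one-sided cutoff $\chi$ in $\alpha_M$ and consider
\[
\mathcal I=\int\chi\,(F_1(s_1)\otimes F_2(s_2))[W^\Gamma_{\gamma,H}\varphi]\;\alpha_M^{\delta}\,\frac{d\alpha_M}{\alpha_M}.
\]
Where everything converges absolutely, this is a single integral over all edges of $\Gamma$. Up to an entire prefactor it has the form \eqref{eq:master}, with phase $\Phi_G+(\Phi_\Gamma-\Phi_G)=\Phi_\Gamma$. So it has a meromorphic continuation in $(s_1,s_2,\eps,\delta)$.

Let $s_j$ range over a ball which contains the expansion point of $\Lambda_j$ and meets the domain of convergence of $F_j$. On this ball $Q_jF_j$ is holomorphic and of bounded order, for some denominator $Q_j(s_j)$. By (W), the $\alpha_M$-integral defining $Q_1Q_2\mathcal I$ converges uniformly on both balls once the $\pm\operatorname{Re}\delta_e$ are large enough. It therefore represents the continuation there, and $\Lambda_1\Lambda_2$ can be taken under the integral sign.

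Hence $\Lambda_1\Lambda_2\mathcal I$ is the required continuation of the piece of \eqref{eq:term} cut out by $\chi$, up to the entire factors $i^{\delta_e}/\EG(1+\delta_e)$. Applying $\ev_M$ and expanding in $\eps$ gives linear combinations of further iterated Laurent coefficients of $\mathcal I$.
\end{proof}

\subsection{Finiteness}

The induction rests on the fact that the terms \eqref{eq:term} factorise locally on the cube. For $\gamma'\subseteq H'\subseteq\Gamma$ consider the open set
\[
O_{\gamma',H'}=\{\alpha_e<\infty\text{ for }e\in H',\quad \alpha_e>0\text{ for }e\notin\gamma'\}.
\]

\begin{lemma}\label{lem:local}
Let $\varphi$ be supported in $O_{\gamma',H'}$. Then $T^\Gamma_{\gamma,H}[\varphi]=0$ unless $\gamma\subseteq\gamma'$ and $H'\subseteq H$. In that case
\begin{equation}\label{eq:local}
T^\Gamma_{\gamma,H}[\varphi]=\int\Big(T^{\gamma'_0}_{\gamma,\gamma'}\otimes T^{\Gamma/H'}_{\emptyset,H/H'}\Big)\big[W^\Gamma_{\gamma',H'}\,\varphi\big]\prod_{e\in H'\setminus\gamma'}\frac{d\alpha_e}{\alpha_e},
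\end{equation}
where the integrand has compact support.
\end{lemma}

\begin{proof}
The functional $T^\Gamma_{\gamma,H}$ is supported where $\alpha_e=0$ on $\gamma$ and $\alpha_e=\infty$ outside $H$. This gives the first claim. For the second, the definition \eqref{eq:kernel} shows that
\[
W^\Gamma_{\gamma,H}=W^{\gamma'_0}_{\gamma,\gamma'}\;W^\Gamma_{\gamma',H'}\;W^{\Gamma/H'}_{\emptyset,H/H'} .
\]
Keep the regulators, with $\operatorname{Re}\delta_e\gg0$ on $\gamma'\setminus\gamma$ and $\operatorname{Re}\delta_e\ll0$ on $H\setminus H'$. By (W) and the support of $\varphi$, all integrals then converge absolutely. The regulated form of \eqref{eq:local} follows from Fubini's theorem for distributions.

By Lemma~\ref{lem:product}, its right-hand side continues with a denominator $Q_1(\eps,\delta_{\gamma'\setminus\gamma})\,Q_2(\eps,\delta_{H\setminus H'})$. Property (E) now gives \eqref{eq:local}.
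\end{proof}

\begin{theorem}\label{thm:finite}
There are unique minimal counterterms $Z(\gamma)$, depending only on the graph $\gamma_0$, and $\tZ(G)$, depending only on the graph $G$ with its masses and momenta, such that
\[
R^*(\Gamma)[\varphi]=\sum_{\gamma\subseteq H\subseteq\Gamma}T^\Gamma_{\gamma,H}[\varphi]
\]
is holomorphic at $\eps=0$ for every graph $\Gamma$, all real masses and Minkowskian momenta, and every test function $\varphi$.
\end{theorem}

\begin{proof}
We use induction on the number of edges, the empty graph being trivial. Let $R'(\Gamma)$ be the sum without the two overall counterterms. It involves only counterterms of smaller graphs.

Take a point of the cube other than the two corners. Let $\gamma'$ be the set of its vanishing coordinates and $H'$ the set of its finite coordinates. The point lies in $O_{\gamma',H'}$, and we have $\gamma'\neq\Gamma$ and $H'\neq\emptyset$. For $\varphi$ supported in this open set we sum \eqref{eq:local} over $\gamma$ and $H$. The result is
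\[
R'(\Gamma)[\varphi]=\int\big(R^*(\gamma'_0)\otimes R^*(\Gamma/H')\big)\big[W^\Gamma_{\gamma',H'}\,\varphi\big]\prod_{e\in H'\setminus\gamma'}\frac{d\alpha_e}{\alpha_e}.
\]
We have used that the IR terms of $R^*(\gamma'_0)$ and the UV terms of $R^*(\Gamma/H')$ vanish on the support of $\varphi$. Both graphs have fewer edges than $\Gamma$. The two factors are therefore holomorphic functionals at $\eps=0$, and the test function is entire in $\eps$. So $R'(\Gamma)[\varphi]$ has no pole.

A partition of unity shows that $KR'(\Gamma)$ is supported at the two corners. Let $\chi_0$ and $\chi_\infty$ be cutoffs which equal one near the respective corner and are supported close to it. Define
\begin{equation}\label{eq:recursion}
Z(\Gamma)[\varphi]=-KR'(\Gamma_0)[\chi_0\varphi],\qquad
\tZ(\Gamma)[\varphi]=-KR'(\Gamma)[\chi_\infty\varphi].
\end{equation}
These functionals have the required supports and do not depend on the cutoffs. They are minimal by Lemma~\ref{lem:product}. Near the corner $0$ only the terms with $H=\Gamma$ contribute, so that $R'(\Gamma)[\chi_0\varphi]=R'(\Gamma_0)[\chi_0e^{i\Phi}\varphi]$. The two overall counterterms therefore cancel the remaining poles.

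For uniqueness, consider two solutions which agree on all smaller graphs. The difference of their overall counterterms is a pure pole and is finite, so it vanishes. Its UV and IR parts have disjoint supports and vanish separately.
\end{proof}

The recursion \eqref{eq:recursion} for $Z$ involves only UV counterterms, and the one for $\tZ$ involves only IR counterterms. This remains true for scaleless graphs.

\subsection{IR counterterms and the Landau equations}

Let $\mathcal L_G\subset X_G$ be the set of points with
\[
\alpha_e=\infty\quad\text{and}\quad k_e^2=m_e^2\qquad\text{for all }e\in G,
\]
where $k=(1-P)q$. At such a point all edges are on shell, and $k$ is a limit of real solutions of the loop equations with positive parameters. These are the Landau equations of $G$ in the physical region \cite{Landau}, with hierarchies among the parameters allowed.

\begin{theorem}\label{thm:landau}
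The counterterm $\tZ(G)$ is supported on $\mathcal L_G$. In particular it vanishes if the Landau equations of $G$ have no such solution.
\end{theorem}

\begin{proof}
Fix an edge $e$ and let $\psi$ have compact support in the set where $\lambda=k_e^2-m_e^2$ is non-zero. We must show that $\tZ(G)[\varphi]=0$. Let $\chi$ be a smooth function which equals one near $0$ and vanishes beyond $1$, and put $\chi_\nu=\chi(\nu t_e)$. As $\tZ(G)$ is supported at $t_e=0$, we have
\[
\tZ(G)[\varphi]=\tZ(G)[\chi_\nu\varphi]\qquad\text{for all }\nu\ge1 .
\]
By tameness it is enough to prove that the iterated Laurent coefficients of each integral \eqref{eq:master} with $g=\Phi_G$, evaluated on $\chi_\nu\psi$, tend to zero as $\nu\to\infty$.

Enlarge the map $z$ by the bounded functions $\alpha^b/f_j$, where $\alpha^b$ runs over the monomials of $f_j$. Put $\theta=\alpha_e\partial/\partial\alpha_e$. Then $\theta\log f_j$ is a linear function of $z$. By \eqref{eq:derivatives}, $\theta$ maps every component of $z$ to a polynomial in $z$, and
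\[
e^{i\Phi}=\frac{t_e}{i\lambda}\,\theta\,e^{i\Phi}.
\]
Let $Q$ and $r$ be given by Lemma~\ref{lem:cont} for the enlarged map $z$, near the expansion point.

We integrate by parts $N$ times in the domain of convergence and continue analytically. This replaces the function $\chi_\nu\psi$, together with its cutoff, by $t_e^N\psi_{N,\nu}$. Here $\psi_{N,\nu}$ is a smooth function of $z$, polynomial in the parameters and supported in $t_e\le1/\nu$. Its derivatives of order $j$ are $O(\nu^j)$, because $\theta$ maps $\chi(\nu t_e)$ to a function of $\nu t_e$. Consequently
\[
\|t_e^N\psi_{N,\nu}\|_{C^r}=O(\nu^{r-N}).
\]
The denominator $Q$ and the order $r$ do not depend on $N$. For $N>r$, the product of $Q$ and the integral thus tends to zero uniformly near the expansion point. The same follows for all iterated Laurent coefficients.
\end{proof}

This gives the insertion of an IR counterterm its meaning in momentum space.

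\begin{corollary}\label{cor:momentum}
Let $w=w_Hw_G$ be a scalar decoration, where $G=\Gamma/H$. Let $h(k')$ be the integrand of $H$ as in \eqref{eq:gauss}. Then
\[
T^\Gamma_{\emptyset,H}[w]=\Reg_H\;w_H\,\tZ(G)\Big[w_G\,\big(e^{\frac i4\partial^TC_G\partial}h\big)(k_G)\Big].
\]
Only finitely many terms of the exponential series contribute. The result depends on $h$ only through finitely many derivatives at the momenta $k_G$ of $\mathcal L_G$.
\end{corollary}

\begin{proof}
Use \eqref{eq:gauss}. The distribution $\tZ(G)$ has finite order and is supported on $\mathcal L_G$, where $C_G=P_G\operatorname{diag}(t_e)$ vanishes.
\end{proof}

\subsection{Further properties of the counterterms}

\begin{proposition}\label{prop:properties}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that the edges of $\Gamma$ split into $\Gamma_1$ and $\Gamma_2$ and that the cycle space is the direct sum of their cycle spaces. Then $Z(\Gamma)=Z(\Gamma_1)\otimes Z(\Gamma_2)$, and likewise for $\tZ$. Both counterterms vanish on graphs with a bridge.
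\item[(ii)] For $\lambda>0$ we have $Z(\Gamma)[\varphi(\lambda\alpha)]=\lambda^{dL_\Gamma/2}Z(\Gamma)[\varphi]$, and likewise for $\tZ(\Gamma_0)$.
\item[(iii)] Suppose that $\sum_{e\in G'}a_e<dL_{G'}/2$ for every non-empty contraction $G'$ of $G$, including $G$ itself. Then $\tZ(G)[\alpha^a\psi(z_G)]=0$ for all smooth $\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $u_\Gamma=u_{\Gamma_1}u_{\Gamma_2}$, and the same holds for all subgraphs and contractions. Use the tensor products as candidates for the overall counterterms of $\Gamma$. By induction and (E), the sum of all terms is $R^*(\Gamma_1)\otimes R^*(\Gamma_2)$, which is finite. Uniqueness gives the claim. A bridge is a direct summand without loops. Its integrand does not depend on $\eps$, so its counterterms vanish.

(ii) Assume the claim for smaller graphs. Replacing $\varphi$ by $\varphi(\lambda\alpha)$ multiplies the regulated term $T^{\Gamma_0}_{\gamma,\Gamma}$ by
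\[
\lambda^{dL_\Gamma/2-\eps L_{\Gamma/\gamma}-\sum\delta_e}.
\]
By \eqref{eq:recursion}, $Z(\Gamma)[\varphi(\lambda\alpha)]$ is therefore $\lambda^{dL_\Gamma/2}$ times a polynomial in $\log\lambda$. It is also a Laurent polynomial in $\lambda$, because $Z(\Gamma)$ sees only finitely many terms of the expansion of $\varphi$ in $\alpha$ at fixed $P$. Hence there are no logarithms. The argument for $\tZ(\Gamma_0)$ is the same, with the expansion in $t$.

(iii) By induction only the bare integral contributes to \eqref{eq:recursion}. In the Hepp sector $\alpha_{e_j}=\tau_1\cdots\tau_j$, with all $\tau_j$ bounded below, $U$ is comparable to $\prod_j\tau_j^{L_{G_j}}$. Here $G_j=G/\{e_1,\dots,e_{j-1}\}$. The integral therefore converges absolutely for small $\eps$ and $\delta$.
\end{proof}

\paragraph{Comparison with the $R$-operation}
Let $w$ be scalar. By (ii), $Z(\gamma)[e^{i\Phi_\gamma}w_\gamma]$ is a homogeneous polynomial of degree $dL_\gamma-2\sum_{e\in\gamma}a_e$ in the masses and momenta. By (i) it is a product over the components of $\gamma$ and vanishes unless they are one-particle irreducible. Equations \eqref{eq:rules} and \eqref{eq:gauss} show that $T^\Gamma_{\gamma,\Gamma}[w]$ is the integral of $\Gamma/\gamma$ with this polynomial as its numerator.

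For positive masses and small momenta all IR counterterms vanish by Theorem~\ref{thm:landau}, and the $\delta_e$ can be set to zero. Theorem~\ref{thm:finite} then becomes Bogoliubov's recursion, so the polynomial is the MS counterterm. For a logarithmic graph it is the number $Z(\gamma)[w_\gamma]$. This recovers the known independence of masses and momenta \cite{MS}, which is Assumption~1 of \cite{BBH}.

\paragraph{Comparison with the Euclidean $R^*$-operation}
Let the $q_e$ lie in a spacelike subspace. Then $k_e^2=m_e^2$ forces $k_e=0$ and $m_e=0$. So $\tZ(\Gamma/H)$ vanishes unless $\Gamma/H$ is a massless vacuum graph, and it acts as a differential operator at zero momentum. For non-exceptional momenta this says that $H$ is mass-momentum-spanning.

If such an $H$ is not motic, it has a massless bridge $e$ which carries no momentum at $k_{\Gamma/H}=0$. For $e\in\gamma$ the term $T^\Gamma_{\gamma,H}[w]$ vanishes by (i). For $e\notin\gamma$ its integrand is a Laurent polynomial in $\alpha_e$, and it vanishes by (S). The sum over $H$ thus reduces to the motic mass-momentum-spanning subgraphs used in \cite{BBH}.

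\section{Hopf-algebraic formulation}\label{sec:hopf}

\subsection{A Hopf algebra of decorated graphs}

For a power divergence, the insertion of a counterterm is not a product of numbers. A known remedy is to decorate graphs with the terms of a Taylor expansion, as is done in position space in \cite{Hairer}. We use decorations in Schwinger parameters, which carry no Lorentz indices and also describe momentum fractions.

Let $\cO_\Gamma$ be the $\C[\eps]$-algebra of functions generated by the $\alpha_e^{\pm1}$ and the entries of $P_\Gamma$. We call $w\in\cO_\Gamma$ \emph{balanced} if it has degree $dL_c/2$ in the variables of each connected component $c$ of $\Gamma$. Its subgraphs may have any degree of divergence.

Let $\cH$ be spanned over $\C[\eps]$ by the pairs $(\Gamma,w)$, where $\Gamma$ has no kinematics and $w$ is balanced. The pairs are linear in $w$, isomorphic pairs are identified and isolated vertices are ignored. The product is the disjoint union of the graphs with the product of the decorations. Let $\cM$ be defined in the same way, but from graphs with arbitrary kinematics and arbitrary $w\in\cO_\Gamma$.

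By Lemma~\ref{lem:glue}, the function
\[
W^\Gamma_{\gamma,\gamma}\,w=J_\gamma^{-D/2}e^{i(\Phi_\Gamma-\Phi_{\Gamma/\gamma})}\,w
\]
has a Laurent expansion under $\alpha_\gamma\to\lambda\alpha_\gamma$ at $\lambda=0$, with coefficients in $\cO_\gamma\otimes\cO_{\Gamma/\gamma}$. We write $[\,\cdot\,]_\gamma$ for the part of this expansion which is balanced on $\gamma$. It is a finite sum of tensor products of decorated graphs. We define
\begin{align*}
\Delta(\Gamma,w)&=\sum_{\gamma\subseteq\Gamma}\big[J_\gamma^{-D/2}w\big]_\gamma\in\cH\otimes\cH, &&(\Gamma,w)\in\cH,\\
\Delta^{\mathrm{UV}}(\Gamma,w)&=\sum_{\gamma\subseteq\Gamma}\big[W^\Gamma_{\gamma,\gamma}\,w\big]_\gamma\in\cH\otimes\cM, &&(\Gamma,w)\in\cM.
\end{align*}
The right factors in the first line are balanced because degrees and loop numbers are additive.

As an example take three parallel edges in $d=6$, with $w=\alpha_1\alpha_2\alpha_3^4$. The subgraph $\gamma=\{1,2\}$ is quadratically divergent, and $J_\gamma=1+\rho\,t_3$ with $\rho=\alpha_1\alpha_2/(\alpha_1+\alpha_2)$. It contributes
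\[
-\tfrac D2\,(\gamma,\alpha_1\alpha_2\rho)\otimes(\Gamma/\gamma,\alpha_3^3)
\]
to the coproduct.

\begin{theorem}\label{thm:hopf}
The algebra $\cH$ is a connected graded commutative Hopf algebra over $\C[\eps]$, and $\cM$ is a left comodule over it. The maps
\[
Z(\Gamma,w)=Z(\Gamma)[w],\qquad \tZ_0(\Gamma,w)=\tZ(\Gamma_0)[w]
\]
are characters of $\cH$ with values in $\C[\eps,\eps^{-1}]$.
\end{theorem}

\begin{proof}
Fix $\gamma_1\subseteq\gamma_2\subseteq\Gamma$. Rescale the variables of $\gamma_1$ by $\lambda_1\lambda_2$ and those of $\gamma_2\setminus\gamma_1$ by $\lambda_2$. Consider
\[
\Big(\frac{U_\Gamma}{U_{\gamma_1}U_{\gamma_2/\gamma_1}U_{\Gamma/\gamma_2}}\Big)^{-D/2}e^{i(\Phi_\Gamma-\Phi_{\Gamma/\gamma_2})}\,w .
\]
By Lemma~\ref{lem:glue}, applied twice, this is a Laurent monomial in $\lambda_1,\lambda_2$ times a function that is jointly analytic at $\lambda_1=\lambda_2=0$.

The $(\gamma_1,\gamma_2)$-term of $(\Delta\otimes\id)\Delta^{\mathrm{UV}}$ is obtained by expanding first in $\lambda_2$ and then in $\lambda_1$. One keeps the part which is balanced on $\gamma_2$ and on $\gamma_1$. The corresponding term of $(\id\otimes\Delta^{\mathrm{UV}})\Delta^{\mathrm{UV}}$ is obtained by expanding in the opposite order. One keeps the part which is balanced on $\gamma_1$ and on $\gamma_2/\gamma_1$. The two expansions agree by joint analyticity. The two conditions agree because loop numbers are additive within each component of $\gamma_2$. This proves the coaction property, and setting $\Phi=0$ proves the coassociativity of $\Delta$.

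The coproduct is multiplicative, since $J_\gamma$ factorises over disjoint unions and being balanced is a condition on each component. The terms $\gamma=\emptyset$ and $\gamma=\Gamma$ give the counit axioms. The bialgebra is graded by the number of edges and is connected, so it has an antipode $S$. The last claim is Proposition~\ref{prop:properties}(i).
\end{proof}

\subsection{Commutativity of UV and IR subtractions}

Write $\tR=\phi\star\tZ$ for the purely infrared operation $\tR(\Gamma,w)=\sum_HT^\Gamma_{\emptyset,H}[w]$. It is a linear form on $\cM$. The IR counterterm of $\Gamma/H$ leaves the hard subgraph with the integrand
\[
h_H=\tZ(\Gamma/H)\big[W^\Gamma_{\emptyset,H}\,w\big].
\]

\begin{theorem}\label{thm:commute}
For all $(\Gamma,w)\in\cM$,
\[
(Z\otimes\tR)\circ\Delta^{\mathrm{UV}}(\Gamma,w)\;=\;R^*(\Gamma)[w]\;=\;\sum_{H\subseteq\Gamma}\,\sum_{\gamma\subseteq H}\Reg_{H\setminus\gamma}Z(\gamma)\big[h_H/u_{\gamma_0}\big].
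\]
\end{theorem}

On the left, the UV counterterms are inserted first and each resulting graph is then IR subtracted. On the right, the IR counterterms act first and the $R$-operation is then applied to each hard subgraph. In the notation of \cite{BBH} the theorem reads $R^*=Z\star(\phi\star\tZ)=(Z\star\phi)\star\tZ$.

\begin{proof}
We evaluate the tensor product in \eqref{eq:term} in the two possible orders. Since $W^\Gamma_{\gamma,H}=W^\Gamma_{\emptyset,H}/u_{\gamma_0}$, applying $\tZ$ first gives the right-hand side.

For the other order we write
\[
W^\Gamma_{\gamma,H}=W^\Gamma_{\gamma,\gamma}\,W^{\Gamma/\gamma}_{\emptyset,H/\gamma}.
\]
The second factor does not depend on $\alpha_\gamma$. By Proposition~\ref{prop:properties}(i) and (ii), $Z(\gamma)$ sees only the balanced part $[W^\Gamma_{\gamma,\gamma}w]_\gamma$ of what remains. Summing over $H$ then applies $\tR$ to the right tensor factor.
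\end{proof}

\section{Examples}\label{sec:examples}

In this section $w=\prod_e(i\alpha_e)$, and $\psi$ denotes a smooth function of the state. For one-loop graphs we put $x_e=\alpha_e/U$. Unless stated otherwise, $d=4$ and all edges are massless.

\subsection{Collinear and threshold counterterms}

Let $G_{\mathrm b}$ be the bubble with a null external momentum $p$. Its edges carry the momenta $xp$ and $(1-x)p$, where $x=x_1$. We have $\Phi=0$ and
\[
u\,w\,\frac{d\alpha}{\alpha}=e^{\gamma_E\eps}(iU)^\eps\,\frac{dU}{U}\,dx .
\]
Its contractions are tadpoles, which do not contribute by Proposition~\ref{prop:properties}(iii). The poles at $U=0$ and $U=\infty$ give
\begin{equation}\label{eq:bubble}
Z(G_{\mathrm b})[w\psi]=-\frac1\eps\int_0^1dx\;\psi\big|_{\alpha=0},\qquad
\tZ(G_{\mathrm b})[w\psi]=\frac1\eps\int_0^1dx\;\psi\big|_{\alpha=\infty}.
\end{equation}
The IR counterterm averages the hard subgraph over the momentum fraction.

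Now give both edges a mass $m$ and take $p^2=4m^2$ in $d=3$. Then $\Phi=-m^2U(1-2x)^2$. The method of stationary phase at large $U$ yields
\[
\tZ[w\psi]=\frac{\sqrt\pi}{2m\,\eps}\;\psi\big|_{\alpha=\infty,\;x=1/2}.
\]
This counterterm is supported at an interior point of the range of $x$, where both particles are at rest.

\subsection{The triangle and the box}

Let $G_{\mathrm t}$ be the triangle with null legs $p_1$ and $p_2$. Edge $3$ joins these legs, and edges $1$ and $2$ meet at the third vertex. Put $Q^2=-(p_1+p_2)^2-i0$ and $\ell=\log Q^2$. Then $\Phi=-Q^2\alpha_1\alpha_2/U$ and
\[
\phi(G_{\mathrm t})[w]=e^{\gamma_E\eps}\,\frac{\EG(1+\eps)\EG(-\eps)^2}{\EG(1-2\eps)}\,(Q^2)^{-1-\eps}
=\frac1{Q^2}\Big(\frac1{\eps^2}-\frac\ell\eps\Big)+O(1).
\]
Contracting edge $3$ gives an off-shell bubble, whose IR counterterm vanishes by Theorem~\ref{thm:landau}. Contracting edge $1$ or edge $2$ gives $G_{\mathrm b}$. By \eqref{eq:bubble}, each of these two terms equals
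\begin{equation}\label{eq:endpoint}
\frac1\eps\,\ev\int_0^1dx\,(xQ^2)^{-1-\delta}=\frac{\ell}{\eps\,Q^2}.
\end{equation}
At $\delta=0$ this integral diverges for every $\eps$. This is why a prescription is needed in \eqref{eq:term}.

The Landau equations of $G_{\mathrm t}$ have only the soft solution $x_1=x_2=0$. Near it we use the variables $t_1$, $t_2$ and $v=\alpha_1\alpha_2/U$, so that $x_1=vt_2$ and $x_2=vt_1$. The integrand is proportional to
\[
(t_1t_2v)^{-\eps}e^{-ivQ^2}\,dv\,\frac{dt_1}{t_1}\frac{dt_2}{t_2},
\]
and the $v$-integral gives a smooth function of $t_1$ and $t_2$. If $\psi$ vanishes at the soft point, this function vanishes at $t_1=t_2=0$. The simple poles along the two axes are then exactly those removed by the collinear terms. So the counterterm is a multiple of the value at the soft point, and $\psi=1$ fixes the coefficient:
\begin{equation}\label{eq:soft}
\tZ(G_{\mathrm t})[w\psi]=-\frac1{Q^2}\Big(\frac1{\eps^2}+\frac\ell\eps\Big)\,\psi\big|_{\alpha=\infty,\;x_1=x_2=0}.
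\end{equation}

The box with four null legs tests the universality of \eqref{eq:bubble} and \eqref{eq:soft}. Let $s$ and $t$ be its non-zero Mandelstam invariants, of either sign. Put $S=-s-i0$, $T=-t-i0$ and $\Lambda=\log S+\log T$. Here $\Phi=-(S\alpha_1\alpha_3+T\alpha_2\alpha_4)/U$, and the Landau equations have no solution. By Theorem~\ref{thm:landau} there is no overall counterterm, so nothing is left to adjust.

Contracting one edge gives a triangle. If its invariant is $S$, the hard propagator at the soft point is $1/T$, and conversely. Contracting two adjacent edges gives $G_{\mathrm b}$, with the contribution
\[
\frac1\eps\,\ev\int_0^1dx\,(xS)^{-1-\delta_1}\big((1-x)T\big)^{-1-\delta_2}=\frac{\Lambda}{\eps\,ST}.
\]
There are four terms of each kind, and no others. Together with the known poles of the box \cite{Smirnov} we obtain
\[
ST\;R^*(\text{box})[w]=\underbrace{\frac4{\eps^2}-\frac{2\Lambda}\eps}_{\text{integral}}\;\underbrace{-\,\frac4{\eps^2}-\frac{2\Lambda}\eps}_{\text{soft}}\;+\underbrace{\frac{4\Lambda}\eps}_{\text{collinear}}+\;O(1),
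\]
and all poles cancel.

\subsection{A two-loop example}

Replace edge $2$ of $G_{\mathrm t}$ by a pair $\gamma$ of parallel edges. The resulting graph $\Gamma$ has a UV subdivergence, an overall UV divergence and a collinear divergence. Two one-loop integrations give
\[
\phi(\Gamma)[w]=e^{2\gamma_E\eps}\,\frac{\EG(1-\eps)^2\EG(-\eps)\EG(1-2\eps)\EG(2\eps)}{\EG(2-2\eps)\EG(2-3\eps)}\,(Q^2)^{-2\eps}
=-\frac1{2\eps^2}+\frac{\ell-5/2}{\eps}+O(1).
\]
The overall UV counterterm has its standard MS value $\frac1{2\eps^2}-\frac1{2\eps}$. The term $T_{\gamma,\Gamma}[w]$ is scaleless and vanishes. By Proposition~\ref{prop:properties}, the only proper contraction with an IR counterterm is $\Gamma/\gamma=G_{\mathrm b}$. It gives the mixed term $T_{\gamma,\gamma}[w]=-1/\eps^2$ and
\[
T_{\emptyset,\gamma}[w]=\frac{e^{\gamma_E\eps}}\eps\,\frac{\EG(\eps)\EG(1-\eps)^2}{\EG(2-2\eps)}\int_0^1dx\,(xQ^2)^{-\eps}
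=\frac1{\eps^2}+\frac{3-\ell}\eps+O(1).
\]
Here the hard subgraph keeps its full dependence on $\eps$, and the evaluator plays no role. The poles of these four contributions add up to zero, so $\tZ(\Gamma)[w]=0$.

\section{An antipodal relation for collinear counterterms}\label{sec:antipode}

We call a graph \emph{scaleless} if $\Phi_\Gamma$ vanishes identically. Besides massless vacuum graphs, this includes all massless graphs whose external momenta are multiples of one null vector. By Lemma~\ref{lem:glue}, contractions of scaleless graphs are scaleless. The recursion \eqref{eq:recursion} depends on the kinematics only through the phases, so $\tZ(\Gamma)=\tZ(\Gamma_0)$. The purely collinear counterterms are therefore described by the character $\tZ_0$.

Let $\cH_{\log}\subset\cH$ be spanned over $\C$ by the balanced pairs $(\Gamma,\alpha^a\psi(P))$, where $\psi$ is a complex polynomial and
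\[
\sum_{e\in\gamma}a_e\ge dL_\gamma/2\qquad\text{for all }\gamma\subseteq\Gamma .
\]
For such a pair only the subgraphs with equality contribute to $\Delta$, and only through the leading term of the expansion. This term does not contain $\eps$, and both of its factors satisfy the inequalities again. So $\cH_{\log}$ is a Hopf algebra over $\C$.

\begin{theorem}\label{thm:antipode}
The character $F=Z\star\tZ_0$ of $\cH$ has no poles, and $\tZ_0=(Z\circ S)\star F$. On $\cH_{\log}$ it is the counit, so that
\[
\tZ_0=Z\circ S,\qquad Z=\tZ_0\circ S .
\]
\end{theorem}

\begin{proof}
Let $(\Gamma,w)\in\cH$. If $\gamma\neq H$, Proposition~\ref{prop:properties}(ii) shows that the integrand of $T^{\Gamma_0}_{\gamma,H}[w]$ is homogeneous in $\alpha_{H\setminus\gamma}$. This term vanishes by (S). For $\gamma=H$, parts (i) and (ii) of the same proposition give
\[
T^{\Gamma_0}_{\gamma,\gamma}[w]=(Z\otimes\tZ_0)\big[J_\gamma^{-D/2}w\big]_\gamma .
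\]
Hence $F(\Gamma,w)=R^*(\Gamma_0)[w]$, which is finite by Theorem~\ref{thm:finite}. The convolution inverse of $Z$ is $Z\circ S$, and the first statement follows.

On a non-empty element of $\cH_{\log}$, every term of $Z\star\tZ_0$ is a pure pole or a product of two pure poles. Their sum is finite and therefore zero.
\end{proof}

For $\psi=1$ this is the relation of \cite{BBH}. For Euclidean graphs of any degree, an inverse relation was obtained by Chetyrkin \cite{Che}, who normalises the IR counterterms through the scaleless graphs. The new content of Theorem~\ref{thm:antipode} is the dependence on $\psi$. In a collinear graph $k_e=\xi_ep$, and the fractions $\xi_e$ are affine functions of $P$. Taking $\psi=\prod_e\xi_e^{j_e}$ gives all moments of the collinear counterterm, and these determine it as a distribution in the fractions.

By \eqref{eq:rules}, the same $\psi$ arises from the numerator $\prod_e(n\cdot k_e)^{j_e}$ with $n^2=0$ and $n\cdot p=1$. In the logarithmic case the collinear counterterms are thus obtained, through the antipode, from UV counterterms of graphs with polynomial numerators. This is a graph-by-graph form of the familiar correspondence between IR poles and the renormalisation of effective operators \cite{BN}. Equation~\eqref{eq:bubble} is its simplest instance.

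\section{Discussion and Outlook}\label{sec:outlook}

We have shown that the $R^*$-operation exists for all Feynman graphs at all real Minkowskian kinematics. Its IR counterterms are minimal, depend only on the contracted graph and are supported on the Landau equations. The commutativity of the two subtractions holds in this generality. The Hopf algebra $\cH$ includes power divergences, and its antipode relates UV and collinear counterterms.

The construction has several limits. The IR counterterms are distributions which depend on the kinematics, as \eqref{eq:soft} shows. Their insertion is therefore the analytic operation \eqref{eq:term}, and we have an algebraic coaction only on the UV side. The evaluator is part of the scheme, in the same way as the choice of $K$. The poles cancel after integration, and we do not obtain locally finite integrands of the kind constructed in \cite{trop,Sal}.

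Theorem~\ref{thm:landau} and Proposition~\ref{prop:properties}(iii) give sufficient conditions for a counterterm to vanish. A sharp power counting on $\mathcal L_G$ would say exactly which contracted graphs contribute, and with how many derivatives. It is also open how the counterterms combine over the graphs of a gauge theory. We have not shown that the prescription respects Ward identities, and this would be needed in order to relate the sum of the $\tZ$ to the soft anomalous dimension.

\begin{thebibliography}{99}

\bibitem{BPH} N.~N.~Bogoliubov and O.~S.~Parasiuk, Acta Math. 97 (1957) 227; K.~Hepp, Commun. Math. Phys. 2 (1966) 301.

\bibitem{CK} A.~Connes and D.~Kreimer, Commun. Math. Phys. 210 (2000) 249.

\bibitem{CTS} K.~G.~Chetyrkin and F.~V.~Tkachov, Phys. Lett. B 114 (1982) 340; K.~G.~Chetyrkin and V.~A.~Smirnov, Phys. Lett. B 144 (1984) 419.

\bibitem{Che} K.~G.~Chetyrkin, \emph{Combinatorics of $R$-, $R^{-1}$-, and $R^*$-operations and asymptotic expansions of Feynman integrals in the limit of large momenta and masses}, preprint MPI-Ph/PTh 13/91, arXiv:1701.08627.

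\bibitem{HR} F.~Herzog and B.~Ruijl, \emph{The $R^*$-operation for Feynman graphs with generic numerators}, arXiv:1703.03776.

\bibitem{BBH} R.~Beekveldt, M.~Borinsky and F.~Herzog, \emph{The Hopf algebra structure of the $R^*$-operation}, arXiv:2003.04301.

\bibitem{Brown} F.~Brown, \emph{Feynman amplitudes, coaction principle, and cosmic Galois group}, arXiv:1512.06409.

\bibitem{CH} M.~Chakraborty and F.~Herzog, \emph{The asymptotic Hopf algebra of Feynman integrals}, arXiv:2408.14304.

\bibitem{GHJM} E.~Gardi, F.~Herzog, S.~Jones and Y.~Ma, \emph{Dissecting polytopes: Landau singularities and asymptotic expansions in $2\to2$ scattering}, arXiv:2407.13738.

\bibitem{early} B.~Humpert and W.~L.~van Neerven, Phys. Lett. B 102 (1981) 426; J.~C.~Collins and D.~E.~Soper, Nucl. Phys. B 193 (1981) 381.

\bibitem{ES} O.~Erdo\u{g}an and G.~Sterman, \emph{Ultraviolet divergences and factorization for coordinate-space amplitudes}, arXiv:1411.4588.

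\bibitem{Ma} Y.~Ma, \emph{A forest formula to subtract infrared singularities in amplitudes for wide-angle scattering}, arXiv:1910.11304.

\bibitem{trop} A.~Hillman, \emph{A subtraction scheme for Feynman integrals}, arXiv:2311.03439; G.~Salvatori, \emph{The tropical geometry of subtraction schemes}, arXiv:2406.14606.

\bibitem{Sal} G.~Salvatori, \emph{The tropical subtraction scheme}, arXiv:2612.17265.

\bibitem{Xu} Y.~Xu, \emph{Local cancellations in multiloop amplitudes from Schwinger-parameter geometry}, arXiv:2612.45428.

\bibitem{Tka} F.~V.~Tkachov, \emph{Landau equations and asymptotic operation}, arXiv:hep-ph/9703423; \emph{Distribution-theoretic methods in quantum field theory}, arXiv:hep-th/9911236.

\bibitem{Landau} L.~D.~Landau, Nucl. Phys. 13 (1959) 181; S.~Coleman and R.~E.~Norton, Nuovo Cim. 38 (1965) 438.

\bibitem{EG} H.~Epstein and V.~Glaser, Ann. Inst. H. Poincar\'e A 19 (1973) 211.

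\bibitem{Speer} E.~R.~Speer, \emph{Analytic renormalization}, J. Math. Phys. 9 (1968) 1404.

\bibitem{Smirnov} V.~A.~Smirnov, \emph{Analytic Tools for Feynman Integrals}, Springer, 2012.

\bibitem{Atiyah} M.~F.~Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. 23 (1970) 145.

\bibitem{Hironaka} H.~Hironaka, Ann. of Math. 79 (1964) 109 and 205.

\bibitem{MS} J.~C.~Collins, Nucl. Phys. B 80 (1974) 341; P.~Breitenlohner and D.~Maison, Commun. Math. Phys. 52 (1977) 11.

\bibitem{Hairer} M.~Hairer, \emph{An analyst's take on the BPHZ theorem}, arXiv:1704.08634.

\bibitem{BN} T.~Becher and M.~Neubert, \emph{On the structure of infrared singularities of gauge-theory amplitudes}, arXiv:0903.1126.

\end{thebibliography}

\end{document}
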